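# Explicit Johnson-Lindenstrauss Transformations with Doubly Logarithmic Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Johnson-Lindenstrauss family is a distribution over $s\times n$ matrices that preserves the squared length of any fixed vector to within $1\pm\varepsilon$, except with probability $\delta$. We study how few random bits suffice to sample such a family explicitly. For the optimal dimension $s=O(\log(1/\delta)/\varepsilon^2)$ we achieve seed-length
$$O\big(\log n+\log(1/\delta)\cdot\log\log\min\{n,1/\delta\}\big),$$
independently of $\varepsilon$. The best previous bound, due to Kane, Meka and Nelson, is $O(\log n+\log(1/\delta)\log(\log(1/\delta)/\varepsilon))$. That bound can exceed the non-explicit $O(\log(n/\delta))$ by a factor of $\log n$, while ours is always within a factor of $O(\log\log n)$. We also reduce the randomness of averaging samplers with optimal sample complexity, and we construct families of scaled sign matrices with seed-length $O(\log n\log\log n)$ for polynomially small error.

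## 1 Introduction

The Johnson-Lindenstrauss lemma (JLL) [JL84] says that a random linear map into few dimensions nearly preserves the length of any fixed vector. Independent signs are enough for this. Throughout, $C$ denotes a universal constant whose value may change, logarithms are to base 2, and iterated logarithms are taken to be at least 1.

**Theorem 1.1 (Achlioptas [Ach03]).** *Let $0<\varepsilon,\delta\le1/2$ and $s\ge C\log(1/\delta)/\varepsilon^2$. If $A$ is uniform in $\{\pm1/\sqrt s\}^{s\times n}$, then every unit vector $w\in\mathbb R^n$ satisfies*
$$\Pr\big[\,\big|\|Aw\|^2-1\big|>\varepsilon\,\big]\le\delta.\tag{1.1}$$

Call any distribution satisfying (1.1) an *$(\varepsilon,\delta)$-JL family*. The probabilistic method gives such families with seed-length $O(\log(n/\delta))$. Conversely, when $s<n$ the seed needs at least $\max\{\log(1/\delta),\log(n/s)\}$ bits, as one sees by taking $w$ in the kernel of one matrix or of all of them.

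Meka [Mek10] gave an explicit family with seed-length $O(\log(n/\delta)\log(\log(n/\delta)/\varepsilon))$. The best explicit bound we know of is that of Kane, Meka and Nelson [KMN11]:
$$O\big(\log n+\log(1/\delta)\cdot\log(\log(1/\delta)/\varepsilon)\big).\tag{1.2}$$
Our main result removes the dependence on $\varepsilon$ and reduces the worst-case overhead from logarithmic to doubly logarithmic.

**Theorem 1.2.** *Let $0<\varepsilon,\delta\le1/2$ and $L=4+\min\{n/\log(1/\delta),\,1/\delta\}$. There is an explicit generator $G:\{0,1\}^r\to\mathbb R^{s\times n}$ whose output is an $(\varepsilon,\delta)$-JL family, with*
$$s=O(\log(1/\delta)/\varepsilon^2),\qquad r=O\big(\log n+\log(1/\delta)\cdot\log\log L\big).$$
*More generally, for every $R\ge2$ one can take*
$$s=O(R\log(1/\delta)/\varepsilon^2),\qquad r=O\Big(\log n+\log(1/\delta)\cdot\log\Big(2+\frac{\log L}{\log R}\Big)\Big).$$

The first bound is never worse than (1.2). The table compares them at the optimal dimension, up to constant factors. Here $c>0$ is a small constant.

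| Error $\delta$ | Distortion $\varepsilon$ | [KMN11] | Theorem 1.2 |
|---|---|---|---|
| $n^{-1/\log\log n}$ | $n^{-c}$ | $\log^2n/\log\log n$ | $\log n$ (optimal) |
| $1/\mathrm{poly}(n)$ | $n^{-c}$ | $\log^2 n$ | $\log n\log\log n$ |
| $2^{-n^c}$ | fixed or $n^{-c}$ | $n^c\log n$ | $n^c\log\log n$ |
| $2^{-cn}$ | fixed | $n\log n$ | $n$ (optimal) |
| $1/\mathrm{poly}(n)$ | fixed | $\log n\log\log n$ | $\log n\log\log n$ |

We do not obtain optimal seed-length and optimal dimension together for all parameters. In particular, the seed-length in the last row is unchanged, and reaching $O(\log n)$ there remains open. What we add in that regime is that the matrices can have the form used in Theorem 1.1.

**Theorem 1.3.** *Let $0<\varepsilon,\delta\le1/2$. There is an explicit $(\varepsilon,\delta)$-JL family supported on $\{\pm1/\sqrt s\}^{s\times n}$, with $s=O(\log(1/\delta)/\varepsilon^2)$ and seed-length $O\big(\log n+\log\frac1{\varepsilon\delta}\cdot\log\log\frac1{\varepsilon\delta}\big)$.*

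The main new ingredient is a sampler, which also gives the following result.

**Theorem 1.4.** *Let $0<\delta\le\varepsilon\le1/2$. Using $b+O\big(\log(1/\delta)\cdot\log\log(\log(1/\delta)/\varepsilon)\big)$ random bits, one can explicitly generate $s=O(\log(1/\delta)/\varepsilon^2)$ points $u_1,\dots,u_s\in\{0,1\}^b$ such that for all $f_1,\dots,f_s:\{0,1\}^b\to[0,1]$,*
$$\Pr\Big[\,\Big|\frac1s\sum_j\big(f_j(u_j)-\mathbb Ef_j\big)\Big|>\varepsilon\Big]\le\delta.$$

Explicit means computable in time polynomial in the size of the output, with real entries given to any requested precision. We do not retain the fast matrix-vector multiplication of [Mek10].

### 1.1 Related Work

Reducing the dimension in stages while increasing the independence is the method of [Mek10, KMN11], and of Celis et al. [CRSW13] for hashing. We follow that scheme. The version [Mek10] quotes a sampler that is optimal in both randomness and sample complexity. Constructing one is an open problem (see [XZ25]), and the merged version [KMN11] corrects this step. We assume no such sampler.

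With optimal sample complexity, Xun and Zuckerman [XZ25] use $b+O(\log(1/\delta)\log(\log(1/\delta)/\varepsilon))$ bits, and Cheng and Wu [CW26] obtain the analogous bound for matrix samplers. Theorem 1.4 replaces the last factor of the scalar bound by its logarithm. Like [XZ25], we subsample using almost independence. The idea of shrinking both the number of functions and their domain comes from Gopalan, Kane and Meka [GKM15].

Kothari and Meka [KM15] and Sen [Sen18] use approximate designs for dimension reduction. O'Donnell, Servedio and Paredes [OSP23] build designs by applying the derandomized squaring of Rozenman and Vadhan [RV05] to a walk with a spectral gap. Lemma 3.1 applies their method to Kac's walk, which Ailon and Chazelle [AC09] proposed as a JL transform. Flattening a vector before applying a sparse map is also an idea of [AC09].

For sign matrices, Clarkson and Woodruff [CW09] achieve seed-length $O(\log n\log(1/\delta))$. For a single sign vector with Chernoff-type tails, [GKM15] achieve $O(\log(n/\delta)(\log\log(n/\delta))^2)$. Lemma 4.4 saves a $\log\log$ factor there, for tail bounds with an unspecified constant in the exponent.

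### 1.2 Outline of Construction

Let $k\approx\log(1/\delta)$ and $s=kM$, where $M\approx1/\varepsilon^2$. We measure every dimension by its ratio to $k$. A stage that replaces a ratio $m$ by a fixed smaller power of $m$ has polynomial slack in $m$. It therefore needs only about $k/\log m$ moments. We make each moment cost $O(\log m)$ bits instead of $O(\log(km))$, so that the stage costs $O(k+\log m)$ bits.

First, pseudorandom rotations and projections bring the dimension down to $sM^{1/8}$. One more rotation spreads almost all the mass evenly over $s$ blocks. We stop using rotations here, because the slack would keep shrinking while a moment would still cost $\log M$ bits.

Next, each block is mapped to one coordinate by 4-wise independent signs. The error is a sum of $kM$ mean-zero functions, each depending on a short seed. We need this sum to be $O(k\sqrt M)$, as it would be for independent seeds.

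To choose the seeds, we repeatedly merge the functions in groups and subsample their domains. Each round turns $km$ functions into about $km^{3/4}$ functions and changes the normalized variance by only an additive $1/m$. A few groups misbehave, but their total contribution is negligible. So no constant factor is lost per round. After $O(\log\log M)$ rounds only $O(k)$ bounded functions remain, and the triangle inequality finishes the proof.

## 2 Preliminaries

For a random variable $X$, write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. Let $\mathcal P_S$ denote projection onto the coordinates in $S$. We use two standard moment bounds (see [BLM13]).

**Lemma 2.1 (Bernstein).** *Let $X_i$ be independent and mean zero, with $|X_i|\le B$ and $\sum_i\mathbb EX_i^2\le V$. Then $\|\sum_iX_i\|_p\le C(\sqrt{pV}+pB)$ for $p\ge2$. For even $p$, $p$-wise independence suffices.*

**Lemma 2.2.** *Let $v$ be uniform on the unit sphere of $\mathbb R^n$, and let $2\le p\le\ell=|S|$. Then $\big\|\frac n\ell\|\mathcal P_Sv\|^2-1\big\|_p\le C\sqrt{p/\ell}$.*

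*Proof.* Write $v=z/\|z\|$ for a standard Gaussian vector $z$, whose length is independent of $v$. By Jensen's inequality, the left side is at most $\big\|\|\mathcal P_Sz\|^2/\ell-\|z\|^2/n\big\|_p$. Now apply the standard bound $\|\chi^2_j-j\|_p\le C(\sqrt{pj}+p)$ with $j=\ell$ and $j=n$. ∎

Let $O_{ij}(\theta)$ be the rotation by angle $\theta$ in the plane of coordinates $i,j$. Kac's operator is $\mathcal Kf(v)=\mathbb Ef(O_{ij}(\theta)v)$, with $i<j$ and $\theta$ uniform. It is an average of orthogonal projections, hence positive semidefinite.

**Theorem 2.3 (Carlen, Carvalho and Loss [CCL03]; Maslen [Mas03]).** *For $n\ge2$, the spectral gap of $\mathcal K$ on $L^2(S^{n-1})$ is $\frac{n+2}{2n(n-1)}$. In particular, $\mathcal K$ has norm at most $1-\frac1{2n}$ on mean-zero functions.*

We also use three standard explicit constructions.

- *Limited independence.* A sequence of $N$ uniform, $q$-wise independent $b$-bit strings can be sampled with $q\max\{b,\lceil\log N\rceil\}$ bits.
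- *Almost independence* [NN93, AGHP92]. A sequence of $N$ strings of $b$ bits, any $p$ of which are within statistical distance $\gamma$ of uniform, can be sampled with $O(pb+\log(N/\gamma))$ bits.
- *Expanders* (see [Vad12]). For every $a$ and $0<\mu\le1/2$, there is a regular multigraph on $\{0,1\}^a$ with normalized second singular value at most $\mu$. Its degree is a power of two bounded by $\mathrm{poly}(1/\mu)$, and neighbors are computable in time $\mathrm{poly}(a,\log(1/\mu))$.

**Corollary 2.4.** *Let $k\ge1$, $m\ge32$, $N\le km$ and $b=O(\log m)$. With $O(k+\log m)$ bits one can sample $\xi_1,\dots,\xi_N\in\{0,1\}^b$ so that, for all sets $B_j\subseteq\{0,1\}^b$ of density at most $m^{-4}$,*
$$\Pr\big[\#\{j:\xi_j\in B_j\}>k/\log m\big]\le2^{-k}/m.$$

*Proof.* Use almost independence with $p=\lfloor k/\log m\rfloor+1$ and $\gamma=m^{-4p}$. The probability is at most
$$\binom Np\cdot2m^{-4p}\le2(em\log m)^pm^{-4p}\le m^{-2p}\le2^{-k}/m.\qquad∎$$

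Seed-lengths will be added up as follows. Suppose $1\le\alpha\le e_1<\dots<e_t\le\beta$ and $e_{i+1}\ge\frac43e_i$. Then
$$\sum_i(k+e_i)=O\Big(\beta+k\log\Big(2+\frac{\min\{k,\beta\}}\alpha\Big)\Big).\tag{2.1}$$
Indeed, the terms with $e_i>k$ are dominated by a geometric series. Each remaining term is at most $2k$, and the logarithm bounds their number up to a constant factor.

## 3 Main Construction

We start with rotations that reproduce Lemma 2.2. It is essential that the cost involves $\log(n/p)$ and not $\log n$.

**Lemma 3.1.** *For even $p$ with $2\le p\le n$, there is an explicit random $U\in SO(n)$ with seed-length $O(p\log(2n/p))$ such that, for every unit vector $w$ and every $S\subseteq[n]$ of size $\ell\ge p$,*
$$\Big\|\frac n\ell\|\mathcal P_SUw\|^2-1\Big\|_p\le C_1\sqrt{p/\ell}.$$
*Here $C_1$ is a universal constant.*

*Proof.* Let $\mathcal H\subset L^2(S^{n-1})$ be the space of mean-zero restrictions of polynomials of degree at most $2p$. It is rotation invariant and has dimension at most $\Delta=\binom{n+2p}{2p}$. For a family of rotations $(U_y)_{y\in\{0,1\}^a}$, define isometries of $\mathcal H$ by $T_yf(v)=f(U_yv)$. Call $\|\mathbb E_yT_y\|$ the *norm* of the family.

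Begin with the rotations $O_{ij}(2\pi l/(2p+1))$ for $i<j$ and $0\le l\le2p$. Their averaging operator equals $\mathcal K$ on $\mathcal H$, because $f(O_{ij}(\theta)v)$ is a trigonometric polynomial in $\theta$ of degree at most $2p$. Pad the list with identity matrices up to the next power of two. By Theorem 2.3, this family has norm at most $1-1/(4n)$. Its seed-length is $O(\log n)$.

Given a family of norm at most $\rho$, form the products $U_yU_{y'}$ over the directed edges $(y,y')$ of an expander with parameter $\mu$. This adds $O(\log(1/\mu))$ bits to the seed. The walk matrix of the expander is $(1-\mu)J+\mu E$, where $J$ is the uniform averaging matrix and $\|E\|\le1$. Hence, for unit $f,f'\in\mathcal H$,
$$\big|\mathbb E_{(y,y')}\langle T_{y'}^*f',T_yf\rangle\big|\le(1-\mu)\rho^2+\mu.$$
This bounds the norm of the new family.

While $\rho>1/2$, take $\mu=1/9$, which multiplies $1-\rho$ by at least $4/3$. Afterwards take $\mu=\rho^2/4$, which replaces the bound $\rho$ by $\rho^{3/2}$. We reach norm $\lambda$ with $O(\log n+\log(1/\lambda))$ bits in total. There are $O(\log n+\log\log(1/\lambda))$ rounds, so each output is a product of $\mathrm{poly}(n,\log(1/\lambda))$ plane rotations. Choose $\lambda=(p/n)^p/\sqrt\Delta$. The seed-length is then $O(p\log(2n/p))$.

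For an orthonormal basis $(\phi_i)$ of $\mathcal H$, the function $\sum_i\phi_i^2$ is rotation invariant and therefore equals $\dim\mathcal H$. Thus $|f(w)|\le\sqrt\Delta\,\|f\|_2$ for all $f\in\mathcal H$. Let $F(v)=(\frac n\ell\|\mathcal P_Sv\|^2-1)^p$, so that $0\le F\le(n/\ell)^p$ on the sphere. Applying the pointwise bound to $\mathbb E_yT_y(F-\mathbb E_vF)$ gives
$$|\mathbb EF(Uw)-\mathbb E_vF(v)|\le\sqrt\Delta\,\lambda\,(n/\ell)^p=(p/\ell)^p\le(p/\ell)^{p/2}.$$
Lemma 2.2 completes the proof. ∎

Fix an integer $k\ge1$, and let $D_0$ be a sufficiently large constant. In the next two lemmas, $g$ is a power of two, $M=g^8\ge D_0$ and $s=kM$.

**Lemma 3.2.** *For $n>s$ there is an explicit random linear map $A:\mathbb R^n\to\mathbb R^{sg}$ such that every unit vector $w$ satisfies*
$$\Pr\big[\,|\|Aw\|^2-1|>M^{-1/2}\,\big]\le2^{-k}.$$
*Its seed-length is $O\big(\log n+k\log\big(2+\frac{\min\{k,\log(n/k)\}}{\log M}\big)\big)$.*

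*Proof.* Put $g_i=g^{2^i}$ and $n_i=sg_i$. Let $t\ge0$ be minimal with $n_t\ge n$, and pad the input with zeros to dimension $n_t\le n^2$.

For $i<t$, let $p_i=8\lceil k/\log g_i\rceil+8\le16k$. Define $A_i:\mathbb R^{n_{i+1}}\to\mathbb R^{n_i}$ by applying an independent rotation from Lemma 3.1 with $p=p_i$, keeping the first $n_i$ coordinates, and multiplying by $\sqrt{g_i}$. For a fixed unit vector $v$, Markov's inequality gives
$$\Pr\big[\,|\|A_iv\|^2-1|>M^{-1/2}g_i^{-1/4}\,\big]\le\big(4C_1g_i^{-1/4}\big)^{p_i}\le g_i^{-p_i/8}\le2^{-k}/g_i.$$
Set $A=A_0A_1\cdots A_{t-1}$. Since $g$ is large, $\sum_ig_i^{-1/4}\le1/2$. Applying the last bound to each map, conditioned on those applied before it, proves the error claim.

Finally, $n_{i+1}=kMg_i^2\le kg_i^{10}$, so $n_{i+1}/p_i\le g_i^{10}\log g_i$. Thus $A_i$ costs $O(k+\log g_i)$ bits. As $g\le g_i\le n/k$ for $i<t$, the seed-length follows from (2.1). ∎

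Split a vector $v\in\mathbb R^{sg}$ into blocks $v_1,\dots,v_s\in\mathbb R^g$. Call block $j$ *heavy* if $\|v_j\|^2>2/s$.

**Lemma 3.3.** *There is an explicit random $U\in SO(sg)$ with seed-length $O(k+\log M)$ such that the following holds for every unit vector $w$. With probability at least $1-2^{-k}$, the heavy blocks of $Uw$ have total squared length at most $2/M$.*

*Proof.* Let $\kappa=\lceil k/\log M\rceil\le k$, and use Lemma 3.1 with $p=96\kappa$. This costs $O(\kappa\log M)$ bits. A fixed set of $\kappa$ blocks has squared length above $2\kappa/s$ with probability at most
$$\big(C_1\sqrt{96/g}\big)^p\le g^{-p/4}=M^{-3\kappa}.$$
There are $\binom s\kappa\le(eM\log M)^\kappa\le M^{2\kappa}$ such sets. So, except with probability $M^{-\kappa}\le2^{-k}$, each of them has squared length at most $2\kappa/s$. In that case fewer than $\kappa$ blocks are heavy, and their total squared length is at most $2\kappa/s\le2/M$. ∎

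We now build the sampler. Fix a constant integer $d\ge14$; the constant $D_0$ and the implied constants may depend on it. For a power of two $m$, an *$(m,V)$-system* is a sequence $f=(f_1,\dots,f_{km})$ of real functions on $[m^d]$ satisfying
$$\mathbb Ef_j=0,\qquad\mathbb Ef_j^2\le V,\qquad|f_j|\le m^{1/8}.$$
Its value at $u\in[m^d]^{km}$ is
$$\operatorname{val}(f,u)=\frac1{k\sqrt m}\sum_jf_j(u_j).$$
We always have $|\operatorname{val}(f,u)|\le m^{5/8}$. The next lemma shrinks a system while almost preserving its values and its variance bound.

**Lemma 3.4.** *Let $m\ge D_0$ be a power of two, and set $h=2^{\lceil(\log m)/4\rceil}$ and $m'=m/h$. There is an explicit random map $\Phi:[m'^{\,d}]^{km'}\to[m^d]^{km}$ with seed-length $O(k+\log m)$ such that the following holds for every $(m,V)$-system $f$ with $V\le2$. With probability at least $1-2^{-k}/m$, there is an $(m',V+1/m)$-system $f'$ with*
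$$|\operatorname{val}(f,\Phi(c))-\operatorname{val}(f',c)|\le3m^{-1/8}\quad\text{for all }c.$$

*Proof.* We have $m^{1/4}\le h\le2m^{1/4}$ and $m^{1/2}\le m'\le m^{3/4}$. Put $Q=m'^{\,d}$, so that $m^7\le Q\le m^d$.

Partition $[km]$ into groups $I_1,\dots,I_{km'}$ of size $h$. Let $q=16(d+5)$. For each group, a string $\xi_j$ of $O(\log m)$ bits specifies a table $\tau_j:I_j\times[Q]\to[m^d]$, whose entries are uniform and $q$-wise independent when $\xi_j$ is uniform. Define
$$\Phi(c)_z=\tau_j(z,c_j)\quad(z\in I_j),\qquad F_j(a)=\frac1{\sqrt h}\sum_{z\in I_j}f_z(\tau_j(z,a))\quad(a\in[Q]).$$
Then
$$\operatorname{val}(f,\Phi(c))=\frac1{k\sqrt{m'}}\sum_jF_j(c_j).\tag{3.1}$$
Let $\mu_j=\frac1Q\sum_aF_j(a)$. Call $\xi_j$ *good* if
$$\max_a|F_j(a)|\le\tfrac12m'^{\,1/8},\qquad|\mu_j|\le\frac1m,\qquad\frac1Q\sum_aF_j(a)^2\le V+\frac1m.$$

Suppose first that $\xi_j$ is uniform. Each $F_j(a)$ is a sum of $q$-wise independent mean-zero terms. The terms are bounded by $m^{1/8}/\sqrt h\le1$ and have total variance at most $V$. Lemma 2.1 gives $\|F_j(a)\|_q=O(1)$. So the first condition fails with probability $O(m^d\cdot m^{-q/16})=O(m^{-5})$.

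By 4-wise independence, the variables $F_j(a)$, $a\in[Q]$, are pairwise uncorrelated, and so are their squares. All of these have variance $O(1)$. By Chebyshev's inequality, each of the other two conditions fails with probability $O(m^2/Q)=O(m^{-5})$. Hence the bad strings for group $j$ have density at most $m^{-4}$.

Now sample $(\xi_j)$ by Corollary 2.4. With probability at least $1-2^{-k}/m$, at most $k$ groups are bad. Set $f'_j=F_j-\mu_j$ for good groups and $f'_j=0$ for bad ones. This is an $(m',V+1/m)$-system. Every group satisfies $|F_j|\le\sqrt h\,m^{1/8}$, so by (3.1) the two values differ by at most
$$\frac{k\sqrt h\,m^{1/8}+km'/m}{k\sqrt{m'}}=hm^{-3/8}+\frac{\sqrt{m'}}m\le3m^{-1/8}.\qquad∎$$

Iterating the lemma gives the sampler.

**Theorem 3.5.** *Let $D\ge D_0$, and let $M$ be a power of two. There is an explicit random $u\in[M^d]^{kM}$ such that every $(M,1)$-system satisfies*
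$$\Pr\Big[\,\Big|\frac1{kM}\sum_jf_j(u_j)\Big|>\frac D{\sqrt M}\Big]\le2^{-k}.$$
*Its seed-length is $O\big(\log M+k\log\big(2+\frac{\min\{k,\log M\}}{\log D}\big)\big)$.*

*Proof.* Let $m_0=M$ and $m_{i+1}=m_i'$, stopping at the first $t$ with $m_t\le D$. Choose independent maps $\Phi_0,\dots,\Phi_{t-1}$ from Lemma 3.4. Output $u=\Phi_0\circ\dots\circ\Phi_{t-1}(1,\dots,1)$.

The numbers $m_0,\dots,m_{t-1}$ are distinct powers of two exceeding $D_0$. Hence $\sum_{i<t}1/m_i\le1$ and $\sum_{i<t}3m_i^{-1/8}\le1$.

Apply Lemma 3.4 for $i=0,1,\dots,t-1$ in turn. The system at step $i$ depends only on $f$ and $\Phi_0,\dots,\Phi_{i-1}$, so it is independent of $\Phi_i$. Its variance bound stays at most 2. All steps succeed except with probability $\sum_i2^{-k}/m_i\le2^{-k}$. When they do,
$$|\operatorname{val}(f,u)|\le1+m_t^{5/8}\le D,$$
which is the claimed inequality. The seed-length follows from (2.1), since $\log m_{i+1}\le\frac34\log m_i$. ∎

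**Proof of Theorem 1.2.** It suffices to prove the general statement, since $R=2$ gives the first one. Take $d=14$, $k=\lceil\log(4/\delta)\rceil$ and $D=\max\{D_0,\sqrt R\}$. Let $g$ be the least power of two with $M=g^8\ge100D^2/\varepsilon^2$. Then $s=kM=O(R\log(1/\delta)/\varepsilon^2)$. If $s\ge n$, output the identity padded with zero rows. So assume $s<n$.

Let $\sigma:[M^{14}]\to\{\pm1\}^g$ produce 4-wise independent uniform signs on a uniform input. Only $4\log g$ of the input bits are needed for this. Independently choose $A$ from Lemma 3.2, $U$ from Lemma 3.3 and $u$ from Theorem 3.5. Define $B_u:\mathbb R^{sg}\to\mathbb R^s$ by $(B_uv)_j=\langle\sigma(u_j),v_j\rangle$. The generator outputs
$$G=B_uUA.$$

Fix a unit vector $w$. Except with probability $2\cdot2^{-k}$, we have $|\|Aw\|^2-1|\le M^{-1/2}$, and the unit vector $v=UAw/\|Aw\|$ satisfies the conclusion of Lemma 3.3. Condition on such $A$ and $U$.

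Put $e_j(a)=\langle\sigma(a),v_j\rangle^2-\|v_j\|^2$, so that $\|B_uv\|^2-1=\sum_je_j(u_j)$. By 4-wise independence and the Cauchy-Schwarz inequality,
$$\mathbb Ee_j=0,\qquad\mathbb Ee_j^2\le2\|v_j\|^4,\qquad|e_j|\le g\|v_j\|^2.$$
The heavy blocks therefore contribute at most $2g/M\le2/\sqrt M$ in absolute value, whatever $u$ is.

Define $f_j=0$ on heavy blocks and $f_j=se_j/3$ on the others. Then $\mathbb Ef_j^2\le8/9$ and $|f_j|\le g=M^{1/8}$, so $f$ is an $(M,1)$-system. By Theorem 3.5, the remaining blocks contribute at most $3D/\sqrt M$, except with probability $2^{-k}$.

Altogether, with probability at least $1-3\cdot2^{-k}\ge1-\delta$,
$$|\|Aw\|^2-1|\le\varepsilon/10\qquad\text{and}\qquad|\|B_uv\|^2-1|\le5D/\sqrt M\le\varepsilon/2.$$
Since $\|Gw\|^2=\|Aw\|^2\|B_uv\|^2$, this gives (1.1).

For the seed-length, add the three costs and use $\sqrt R\le D\le M\le n/k$ and $\min\{k,\log(n/k)\}=O(\log L)$. All matrices involved have polynomial size and polynomially bounded norm, and each rotation is a product of polynomially many plane rotations. Hence $G$ is explicit. ∎

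## 4 Samplers and Sign Matrices

The remaining proofs use two more known generators.

**Theorem 4.1 ([RVW00, GUV09]; see [XZ25]).** *With $b+O(\log(1/\varepsilon\delta))$ bits one can explicitly sample a list of $Q=\mathrm{poly}(\log(1/\delta)/\varepsilon)$ points of $\{0,1\}^b$, where $Q$ is a power of two, such that the following holds. For every $f:\{0,1\}^b\to[0,1]$, the average of $f$ over the list is within $\varepsilon$ of $\mathbb Ef$ with probability at least $1-\delta$.*

**Theorem 4.2 ([INW94]).** *Read-once branching programs of length $s$ and width $W$ over the alphabet $\{0,1\}^b$ are fooled with error $\gamma$ by an explicit generator with seed-length $b+O(\log s\cdot\log(sW/\gamma))$.*

**Proof of Theorem 1.4.** Let $d=14$ and $k=\lceil\log(4/\delta)\rceil$. Let $M$ be the least power of two with $M\ge(4D_0/\varepsilon)^2$, and put $s=kM$.

Apply Theorem 4.1 to $\frac1s\sum_jf_j$ with accuracy $\varepsilon/4$ and error $2^{-k}$, and restrict every $f_j$ to the resulting list. By repeating the list, we may take the common domain to be $[a^{14}]$, where $a=M^{2^t}\le\mathrm{poly}(k/\varepsilon)$. Thus $t=O(\log\log(k/\varepsilon))$.

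For $a=M^{2^{t-1}},\dots,M^2,M$ in turn, compose each $f_j$ with a pairwise independent map $[a^{14}]\to[a^{28}]$. For a uniform description of this map, Chebyshev's inequality shows that the mean moves by more than $1/a$ with probability at most $a^{-12}$. Choose the $s$ descriptions by Corollary 2.4 with $m=a$. Except with probability $2^{-k}/a$, the sum of the means then moves by at most $s/a+k/\log a$. Over all rounds it moves by at most $3k\le\varepsilon s/4$, except with probability $2^{-k}$.

After centering, the functions form an $(M,1)$-system. Theorem 3.5 with $D=D_0$ adds an error of at most $\varepsilon/4$, except with probability $2^{-k}$. Mapping its output back to $\{0,1\}^b$ gives the samples.

Since $\delta\le\varepsilon$, each of the $t$ rounds costs $O(k)$ bits, and Theorem 3.5 costs $O(k\log\log M)$ bits. ∎

We turn to sign matrices, starting with a single row. The next lemma says that signed hashing barely increases length, once a part of small $\ell_1$ norm is set aside. Its proof uses Bonami's inequality [Bon70]: for $p\ge2$, a polynomial $P$ of degree $j$ in independent uniform signs satisfies $\|P\|_p\le p^{j/2}\|P\|_2$.

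**Lemma 4.3.** *Let $K\ge2$, and let $B\ge K^{C_2}$ be a power of two, where $C_2$ is a sufficiently large constant. Put $p=64\lceil K/\log B\rceil$. Let the pairs $(h(z),\sigma_z)\in[B]\times\{\pm1\}$, for $z\in[B^2]$, be uniform and $2p$-wise independent. Define $S:\mathbb R^{B^2}\to\mathbb R^B$ by $Se_z=\sigma_ze_{h(z)}$. For every unit vector $w$ and $1\le\beta\le K$, except with probability $3\cdot2^{-\beta}B^{-1/4}$ we can write $Sw=u+v$ with*
$$\|u\|_1\le2\sqrt{\beta/\log B},\qquad\|v\|^2\le1+B^{-1/32}.$$

*Proof.* Let $H=\{z:w_z^2>B^{-1/4}\}$, so $|H|\le B^{1/4}$. Let $x$ be the restriction of $w$ to $H$, and let $y=w-x$. Let $J$ consist of those $z\in H$ that share a bucket with a smaller element of $H$.

Put $\ell=\lfloor4\beta/\log B\rfloor+1\le p$. If $|J|\ge\ell$, then some forest on $H$ with $\ell$ edges consists entirely of collisions. This has probability at most
$$|H|^{2\ell}B^{-\ell}\le B^{-\ell/2}\le2^{-\beta}B^{-1/4}.$$
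Otherwise, let $w_J$ be the restriction of $w$ to $J$, and set $u=Sw_J$ and $v=S(w-w_J)$. Then $\|u\|_1\le\sqrt{|J|}\le2\sqrt{\beta/\log B}$. Since $h$ is injective on $H\setminus J$,
$$\|v\|^2\le1+|E|+2\|u\|_1Z,\tag{4.1}$$
where
$$E=\sum_{z\ne z'}\sigma_z\sigma_{z'}\mathbf 1[h(z)=h(z')]\,(y_z+2x_z)\,y_{z'},\qquad Z=\Big(\sum_i(Sy)_i^p\Big)^{1/p}.$$

The $p$th moments of $E$ and $Z$ are the same as under full independence, so we compute them there. Let $\Lambda=\max_i\sum_{h(z)=i}y_z^2$. Applying Lemma 2.1 to each bucket gives $\|\Lambda\|_p\le CpB^{-1/4+1/p}$. Conditioned on $h$, the second moment of $E$ is at most $8\Lambda$, and that of each $(Sy)_i$ is at most $\Lambda$. Bonami's inequality and $64\le p\le64K$ now give
$$\|E\|_p,\ \|Z\|_p\le Cp^{3/2}B^{-1/8+3/(2p)}\le B^{-3/32}.$$
Thus $|E|,Z\le B^{-1/16}$ except with probability $2B^{-p/32}\le2\cdot2^{-K}/B$. Substituting in (4.1) gives $\|v\|^2\le1+(1+4\sqrt K)B^{-1/16}\le1+B^{-1/32}$. ∎

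**Lemma 4.4.** *For every integer $K\ge2$ there is an explicit 4-wise independent $a\in\{\pm1\}^n$, with seed-length $O(\log n+K\log K)$, such that for every unit vector $w$ and $1\le\beta\le K$,*
$$\Pr\big[\,|\langle a,w\rangle|>C_3\sqrt\beta\,\big]\le2^{-\beta}.$$
*Here $C_3\ge1$ is a universal constant.*

*Proof.* Let $B_0$ be the least power of two with $B_0\ge K^{C_2}$. Put $B_{i+1}=B_i^2$, and stop at the first $B_t\ge n$. Pad $w$ with zeros. Take independent maps $S_i:\mathbb R^{B_{i+1}}\to\mathbb R^{B_i}$ from Lemma 4.3 and a $(K+3)$-wise independent $\tau\in\{\pm1\}^{B_0}$. Let $a=(S_0\cdots S_{t-1})^T\tau$. This is a sign vector, because each $S_i^T$ maps sign vectors to sign vectors.

Apply Lemma 4.3, rescaled, at each stage, and pass only the part $v$ on to the next stage. Except with probability $2^{-\beta-1}$, all the parts $v$ have length at most 2, and the parts $u$ have total $\ell_1$ norm at most $4\sum_i\sqrt{\beta/\log B_i}=O(\sqrt\beta)$. Each part $u$ is paired with a sign vector, so together they contribute $O(\sqrt\beta)$ to $\langle a,w\rangle$.

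For the final part $v$, take an even $q\in[\beta+1,\beta+3]$. Then $\|\langle\tau,v\rangle\|_q\le2\sqrt q$, so $|\langle\tau,v\rangle|\le4\sqrt q$ except with probability $2^{-\beta-1}$.

Finally, multiply $a$ coordinatewise by an independent 4-wise independent sign vector, which preserves the tail bound, and keep the first $n$ coordinates. Each $S_i$ costs $O(K+\log B_i)$ bits and $\tau$ costs $O(K\log K)$ bits. The seed-length follows from (2.1). ∎

**Proof of Theorem 1.3.** Let $k=\lceil\log(4/\delta)\rceil$. Let $M$ be the least power of two above $C_4/\varepsilon^2$, for a sufficiently large constant $C_4$, and put $s=kM$. Apply Lemma 4.4 with
$$K=\lceil\log(48s/(\varepsilon^2\delta))\rceil=O(\log(1/\varepsilon\delta)).$$
Write $a(y)$ for its output on the seed $y\in\{0,1\}^b$. Our matrix has rows $a(y_j)/\sqrt s$, for seeds $y_1,\dots,y_s$ chosen below.

Fix a unit vector $w$. Put $X(y)=\langle a(y),w\rangle$, $T=C_3^2K$ and $f=\min\{X^2,T\}$. Since $\mathbb EX^2=1$ and $\mathbb EX^4\le3$,
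$$\mathbb Ef^2\le3,\qquad0\le1-\mathbb Ef\le\sqrt{3\cdot2^{-K}}\le\varepsilon/4.$$
We claim that $b+O(K\log K)$ bits suffice to choose the seeds so that $\frac1s\sum_jf(y_j)$ is within $\varepsilon/2$ of $\mathbb Ef$, except with probability $3\cdot2^{-k}$.

*Case $M\ge T^8$.* Apply Theorem 4.1 to $f/T$ and $f^2/T^2$, using one list with accuracy $\varepsilon/(4T^2)$ and error $2^{-k}$. By repetition, the list may be taken to have length $M^d$ for an absolute constant $d\ge14$. Except with probability $2\cdot2^{-k}$, the mean $\mu$ of $f$ on the list is within $\varepsilon/4$ of $\mathbb Ef$, and its second moment there is at most 4. Then $s$ copies of $(f-\mu)/2$ form an $(M,1)$-system. Theorem 3.5 adds an error of at most $2D_0/\sqrt M\le\varepsilon/4$, except with probability $2^{-k}$.

*Case $M<T^8$.* Now $s$ and $1/\varepsilon$ are at most $\mathrm{poly}(K)$. We have $\Pr[f>C_3^2\beta]\le2^{-\beta}$ for all $\beta\ge1$. By Bernstein's inequality for subexponential variables, the average of $s$ independent samples is within $\varepsilon/4$ of $\mathbb Ef$, except with probability $2e^{-\Omega(\varepsilon^2s)}\le2^{-k}$. After rounding $f$ down to a multiple of $\varepsilon/8$, the sum is computed by a read-once branching program of width $\mathrm{poly}(K)$. Theorem 4.2 with $\gamma=2^{-k}$ proves the claim.

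Finally, XOR all the $y_j$ with one independent uniform string. The claim still holds, because it used only the distribution of $f$. Each $y_j$ is now uniform, so $X(y_j)^2=f(y_j)$ for all $j$, except with probability $s2^{-K}\le\delta/4$. The total failure probability is at most $\delta$, and the total distortion is at most $3\varepsilon/4$. The seed-length is $2b+O(K\log K)=O(\log n+K\log K)$. ∎
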